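\documentclass[aps,pre,onecolumn,notitlepage,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Di}{\mathcal{D}}

\begin{document}

\title{The correlation length controls the accelerated infiltration of reactive
porous media at the percolation thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A solute that diffuses into a critical percolation medium and dissolves the pore
walls at a small rate $r$ passes through a regime of time increasing infiltration
rate. The existing theory describes this regime with the fractal dimension $d_F$
and the walk dimension $d_W$ alone. We show that its exponents are not the
asymptotic ones, because the regime is governed by the correlation length exponent
$\nu$. Assuming only finite-size scaling of static percolation, we prove upper and
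lower bounds on the solute uptake of the full particle model. They establish the
acceleration, fix its onset at $T_1=r^{-\nu d_W/(1+\nu d_W)}$, and exclude the
previous growth law in two and three dimensions. They also bound the reaction
length, for which no law was known in this regime. A scaling approach, which is not
a proof, indicates that the upper bounds are attained. The infiltration and
reaction lengths then grow as $T^{1+\beta}$ and $T^{2+\beta}$, where $\beta$ is the
order parameter exponent, and a further regime of constant rates precedes Fickian
growth. The onset exponents, $0.793$ in two dimensions and $0.769$ in three, account
for the published simulation values $0.79$ and $0.77$--$0.81$, for which the
previous predictions were $0.763$ and $0.880$.
\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

A solute that enters a porous solid by diffusion and attacks the pore walls modifies
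the network that carries it. The weathering of rocks of low porosity is a typical
example. In the absence of reactions, the process can be modeled by a lattice gas
fed from one border \cite{sapoval}. The amount of solute per unit area, or
infiltration length, then grows with the time $T$ as \cite{reis2016}
\begin{equation}
I\sim T^n,\qquad n=\frac{d_F-d+1}{d_W},
\label{n}
\end{equation}
where $d$ is the space dimension, $d_F$ is the fractal dimension of the pores, and
$d_W$ is their random walk dimension.

Carrasco and Aar\~ao Reis \cite{CR} added dissolution at a rate $r\ll1$ to a medium
at the percolation threshold. Their simulations showed that the subdiffusion of
Eq.~(\ref{n}) ends at a time $T_1\sim r^{-b}$, that the rates of infiltration and
reaction then increase, and that Fickian growth sets in at $T_2\sim r^{-c}$. For the
intermediate regime they proposed, by a scaling argument,
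\begin{equation}
I\sim T_1^n\left(T/T_1\right)^{g},\qquad b=\frac1{1+n},\qquad g=1+d-d_F .
\label{old}
\end{equation}
The growth law of the dissolved volume was left open. We know of no later revision
of Eq.~(\ref{old}). Percolation effects have also been studied in the etching of
random solids \cite{etching} and in autocatalytic fronts on fixed clusters
\cite{bianco}, but in those models the reactant does not have to diffuse through a
network that it is itself opening.

Here we start from the observation that walls exposed during a time $T$ raise the
local pore fraction above the threshold by an amount of order $rT$. This creates a
correlation length $(rT)^{-\nu}$, which eventually falls below the diffusion length
$T^{1/d_W}$. The resulting exponents are
\begin{equation}
b=\frac{\nu d_W}{1+\nu d_W},\qquad g=1+\beta,\qquad
c=\frac{2\nu(d_W-1)}{1+\nu d_W},
\label{new}
\end{equation}
with $\beta=\nu(d-d_F)$. Our main result is a theorem for the particle model. It
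takes the scaling of static percolation as its input and makes no assumption on the
dynamics. It proves the value of $b$, proves that the infiltration accelerates, and
confines $g$ and $c$ to intervals that have the values in Eq.~(\ref{new}) as
endpoints. That these endpoints are the actual exponents is obtained only by a
scaling argument.

Section~\ref{model} defines the model and lists the percolation properties that are
used. Section~\ref{tools} derives the inequalities obeyed by the solute density.
Section~\ref{bounds} states and proves the bounds. Section~\ref{scaling} develops
the scaling approach and compares it with the simulations of Ref.~\cite{CR}, and
Sec.~\ref{conclusion} concludes.

\section{Models and Methods}
\label{model}

\subsection{Model Definition}

We use the model of Ref.~\cite{CR} in continuous time. The sample is a cube of side
$L$ of the square ($d=2$) or simple cubic ($d=3$) lattice, with depths
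$1\le z\le L$, periodic lateral boundaries, and a closed bottom. Initially each site
is independently porous (P) with the critical probability $p_c$ and is otherwise
impermeable (M). A P site holds at most one solute particle and is initially empty.
The layer $z=0$ is a source whose sites are kept occupied.

Each particle, including those of the source, jumps at rate $1$ to each empty
neighboring P site and reacts at rate $r$ with each neighboring M site. A reaction
removes the particle and turns the M site into an empty P site.

\subsection{Basic Quantities}

The infiltration length $I$ is the mean number of particles in the sample divided by
$L^{d-1}$. The reaction length $R$ is the mean number of dissolved sites divided by
$L^{d-1}$. The uptake
\begin{equation}
N=I+R
\end{equation}
counts the particles released by the source, so it never decreases.

We fix any $A\ge2$, consider times $1\le T\le r^{-A}$, and take
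$L=\lceil r^{-2A}\rceil$, which is far more than a particle can travel. We write
$X\preceq Y$ if, for every $\gamma>0$, $X\le r^{-\gamma}Y$ for small $r$, uniformly
in the other parameters. This notation ignores constants and logarithms but keeps
all exponents. For random quantities it means that $X>r^{-\gamma}Y$ has negligible
probability, that is, probability smaller than every power of $r$. A polynomial
number of such statements can be used simultaneously, and their failure does not
affect our averages.

In the proofs, $\Lambda=r^{-\delta}$ with a small fixed $\delta>0$, and $C$ denotes
constants that do not depend on $r$ or $\delta$. Factors $\Lambda^C$ can be dropped
from a final estimate because $\delta$ is arbitrary. We omit the rounding of lengths
to integers.

\subsection{Properties of Static Percolation}
\label{static}

Let $\omega_0$ be the initial set of P sites. Give each site $x$ an independent
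exponential threshold $\theta_x$ of mean $1$, and define
\begin{equation}
\omega_\epsilon=\omega_0\cup\{x:\theta_x\le\epsilon\},\qquad
\xi=\xi(\epsilon)=\epsilon^{-\nu}.
\end{equation}
This is ordinary site percolation with $p-p_c=(1-p_c)(1-e^{-\epsilon})$. Bonds
between neighboring P sites are regarded as unit resistors. The resistance exponent
is $\zeta=d_W-d_F$.

Let $B$ be a cube of side $s$ and let $0\le\epsilon\le1$. Clusters and resistances
below are those of $\omega_\epsilon\cap B$, and the size of a cluster is the side of
the smallest cube that contains it. We assume the following properties.
\begin{itemize}
\item[(H1)] \emph{Mass.} For $1\le s'\le s$, each cluster of size at least $s'$ has
$\succeq s'^d\min(s',\xi)^{d_F-d}$ sites. Together these clusters have
$\preceq s^d\min(s',\xi)^{d_F-d}$ sites.
\item[(H2)] \emph{Resistance.} The resistance between two sites of a cluster is
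$\preceq\min(s,\xi)^\zeta$. If $8\le s\le\xi$, the conductance between the
concentric cube of side $s/2$ and the surface of $B$ is $\preceq s^{-\zeta}$.
\item[(H3)] \emph{Red sites.} At $\epsilon=0$, the number of sites that lie on every
path between two given sites of a cluster is $\preceq s^{1/\nu}$.
\item[(H4)] \emph{Correlation length.} If $s/\xi$ exceeds a fixed positive power of
$1/r$, then, up to a negligible probability, one cluster (the giant) touches all
faces of $B$ and the others have size $\preceq\xi$.
\end{itemize}
This is the usual finite-size scaling picture \cite{stauffer,coniglio}, in the form
in which rescaled quantities have no power law tails. It has not been proved on the
square or cubic lattice. On the triangular lattice, $d_F$ and $\nu$ are known
rigorously \cite{SW}, and the existence of $\zeta$ at $p_c$, with tails of this type
on the incipient infinite cluster, was proved recently \cite{DMMY}.

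For numerical values we take $d_F$ and $d_W$ as quoted in Ref.~\cite{CR}, and $\nu$
from Refs.~\cite{stauffer,wang}. Thus $(d_F,d_W,\nu)$ equals $(91/48,\,2.8784,\,4/3)$
in $d=2$ and $(2.523,\,3.806,\,0.876)$ in $d=3$. The proofs use only $0<d-d_F<1$,
$\beta<1$, and $\nu\zeta\ge1$.

\section{Solute Density in a Dissolving Medium}
\label{tools}

\subsection{Conditioning on the Reactions}

The mean density obeys no closed equation, because the medium is correlated with the
particles. We therefore condition on $\omega_0$ and on the record of all reactions up
to time $t$, meaning their times and the pairs of sites involved. Let
$\eta_x\in\{0,1\}$ be the occupation of $x$ and $u_x(t)$ its conditional mean, with
$u=1$ on the source and $u=0$ on M sites. Let $m_x$ be the number of M neighbors of
$x$. The Laplacian and the energy
\begin{equation}
\Delta u_x=\sum_{y}(u_y-u_x),\qquad \En(u)=\sum_{\{x,y\}}(u_x-u_y)^2
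\end{equation}
include the bonds that currently join two P sites, or a P site and the source.
A subscript on $\En$ restricts it to a region. We repeatedly use
\begin{equation}
(u_x-u_y)^2\le\Omega_B(x,y)\,\En_B(u),
\label{res}
\end{equation}
where $\Omega_B$ is the effective resistance within the region $B$.

\begin{lemma}
\label{filter}
Between reactions,
\begin{equation}
\Delta u_x-rm_xu_x\le\dot u_x\le\Delta u_x+2dr\,u_x .
\label{sub}
\end{equation}
At a reaction no $u_x$ increases, and $\sum_xu_x$ decreases by at most $1$.
\end{lemma}

\begin{proof}
Let $F$ be the conditional mean of $\prod_xw_x^{\eta_x}$. A polynomial is called
stable if it does not vanish when all its variables have positive imaginary parts.
We use the following facts \cite{BBL}. A stable polynomial of degree at most one in
each variable remains stable when it is replaced by a convex combination of itself
and its image under the exchange of two variables. It also remains stable, or becomes
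zero, under differentiation, positive rescaling of a variable, setting a variable to
$1$, identification of variables, multiplication by a new variable, and limits.

Initially $F=1$. Between reactions, $F$ evolves up to normalization by three
operations: exchanges along bonds, exchanges with an auxiliary occupied site that is
then summed out (the source), and the weights $e^{-rm_x\eta_xdt}$ that express the
absence of a reaction. By the Trotter product formula, $F$ stays stable. A reaction
of the particle at $y$ replaces $F$ by a multiple of $\partial F/\partial w_y$, and a
reaction of a source particle leaves $F$ unchanged. Hence $F$ is always stable.

Fix $x$ with $0<u_x<1$ and a set $S$ not containing $x$. Put $w_y=w$ on $S$ and
$w_y=1$ at the other sites $y\ne x$, so that $F=F_0(w)+w_xF_1(w)$. By stability,
$f=F_0/F_1$ has ${\rm Im}f\ge0$ for ${\rm Im}\,w>0$. It is finite and positive for
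$w>0$. Therefore $f=a_0+a_1w-\sum_ic_i/(w+b_i)$ with $a_1,b_i,c_i\ge0$. This function
is nondecreasing and concave for $w>0$, so $0\le f'(1)/f(1)\le1$. The last ratio is
the mean occupation of $S$ given $\eta_x=0$ minus that given $\eta_x=1$. In terms of
the conditional covariances $C_{xy}$,
\begin{equation}
0\le-\sum_{y\in S}C_{xy}\le u_x(1-u_x).
\label{cov}
\end{equation}
This known form of negative dependence \cite{BBL,PP} is trivial if $u_x$ is $0$ or
$1$.

Bayes' rule gives $\dot u_x=\Delta u_x-r\sum_ym_yC_{xy}$ between reactions. Together
with $C_{xx}=u_x(1-u_x)$, $m_y\le2d$, and Eq.~(\ref{cov}), this yields
Eq.~(\ref{sub}). When the particle at $y$ reacts, $u_y$ drops to $0$ and each other
$u_x$ changes by $C_{xy}/u_y\le0$. By Eq.~(\ref{cov}), the total loss is at most
$u_y+(1-u_y)=1$.
\end{proof}

Given the record, an M site $x$ is dissolved from its neighbor $y$ at rate $ru_y$.
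The record can therefore be generated with the exponential thresholds of
Sec.~\ref{static} \cite{bremaud}. Site $x$ dissolves when its exposure
\begin{equation}
e_x(t)=r\int_0^t\sum_{y\sim x}u_y(t')\,dt'
\label{exposure}
\end{equation}
reaches $\theta_x$, and the partner $y$ is drawn with probability proportional to
$u_y$. This construction is exact, and we use it from now on. In a region where all
exposures are at most $\epsilon$, the set of P sites lies between $\omega_0$ and
$\omega_\epsilon$.

\subsection{Dissipation and the Fickian Bound}

Define
\begin{equation}
\Di(u)=\sum_{\{x,y\}}\frac{(u_x-u_y)^2}{u_x+u_y+L^{-2}}\ge\frac13\En(u).
\end{equation}
Let $\Phi(0)=0$ and $\Phi'(u)=\ln[(1+L^{-2})/(u+L^{-2})]$, so that
$0\le\Phi'\preceq1$ and $\Phi'(1)=0$. Summation by parts gives
$\sum_x\Phi'(u_x)\Delta u_x\ge\Di(u)$. By Lemma~\ref{filter}, the remaining terms can
lower $\sum_x\Phi(u_x)$ by at most $\max\Phi'$ times the sum of
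$r\int\sum_xm_xu_x\,dt$ and the number of reactions. Each of these two quantities has
mean at most $L^{d-1}R$. Since $\Phi(u)\preceq u$,
\begin{equation}
\Big\langle\int_0^T\Di(u)\,dt\Big\rangle\preceq L^{d-1}N(T).
\label{budget}
\end{equation}

Let $X$ be the sum of the depths of all particles and all dissolved sites. A site is
counted at most twice, so Jensen's inequality gives
$\langle X\rangle\ge L^{d-1}N^2/4$. A reaction increases $X$ by at most $1$, and jumps
increase it at a mean rate of at most $\langle\sum_{\{x,y\}}|u_x-u_y|\rangle$. The
Cauchy--Schwarz inequality and Eq.~(\ref{budget}) give
$N^2\preceq N+[TN(N+1)]^{1/2}$. Hence
\begin{equation}
N\preceq T^{1/2}.
\label{fick}
\end{equation}
Properties (H1)--(H4) have not been used so far.

\subsection{Paths in a Partly Dissolved Medium}

The dissolved sites are selected by the dynamics and do not form a percolation
configuration. We need an estimate that holds for every possible selection. A site of
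a path that is not in $\omega_0$ will be called a gate.

\begin{lemma}
\label{gates}
Let $B$ be a cube of side $s$ and $0<\epsilon\le1$. Simultaneously for all sets
$\omega$ with $\omega_0\subset\omega\subset\omega_\epsilon$, two sites connected in
$\omega\cap B$ are connected there by a path with $\preceq(1+s/\xi)^d$ gates.
\end{lemma}

\begin{proof}
Take a self-avoiding path with the fewest gates. Its pieces between gates lie in
distinct clusters of $\omega_0\cap B$. Fix an integer $k\ge2$ and put
$s'=\min(s,\xi/\Lambda)$. It suffices to bound the number of gates by
$\preceq(s/s')^d$, which is trivial if $s'<2k$.

Suppose that the stretch from a gate $x$ to a gate $y$ contains exactly $k$ gates,
forming a set $S$, and fits in a cube $B'\subset B$ of side $s'$. By minimality, all
sites of $S$ are red for the pair $x,y$ in $(\omega_0\cup S)\cap B'$. For fixed $S$,
this property depends only on $\omega_0$ outside $S$. Its probability is $p_c^{-k}$
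times the probability that $x$ and $y$ are connected in $\omega_0\cap B'$ with all of
$S$ red. The independent event $S\subset\omega_\epsilon\setminus\omega_0$ has
probability at most $\epsilon^k$. Summing over $S$ and using (H3), such a stretch
exists with probability at most
\begin{equation}
(\epsilon/p_c)^k\big\langle(\text{number of red sites})^k\big\rangle
\preceq(\epsilon s'^{1/\nu})^k\le\Lambda^{-k/\nu}.
\end{equation}
For large $k$ this is below any prescribed power of $r$, even after summation over
$B'$, $x$, and $y$.

Outside this event, each stretch with $k$ gates has size larger than $s'$, so one of
its pieces lies in a cluster of size at least $s'/2k$. By (H1) there are
$\preceq(s/s')^d$ such clusters.
\end{proof}

Now let $B$ be a cube of side $\rho\le\xi(\epsilon)$ centered at $x$, in which the
exposures are at most $\epsilon$. If $u_x>0$, then $x$ is connected to the source and
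hence to the surface of $B$. By Lemma~\ref{gates}, this requires $\preceq1$ gates.
Unless $\rho\preceq1$, the path thus visits a cluster of $\omega_0\cap B$ of size
$\succeq\rho$. By (H1) and (H2), that cluster has $\succeq\rho^{d_F}$ sites, each at
resistance $\preceq\rho^\zeta$ from $x$. Averaging Eq.~(\ref{res}) over them gives
\begin{equation}
u_x^2\preceq\rho^{-d_F}\sum_{y\in B}u_y^2+\rho^\zeta\,\En_B(u).
\label{sobolev}
\end{equation}
For $\rho\preceq1$ this inequality is trivial.

\section{Bounds on Infiltration with Reactions}
\label{bounds}

From here on, $T_1$ denotes the time defined by
\begin{equation}
T_1=r^{-\nu d_W/(1+\nu d_W)},\qquad
\ell_1=T_1^{1/d_W}=\xi(rT_1),\qquad v=\ell_1/T_1=r^{\alpha}.
\label{scales}
\end{equation}
The exponents that enter the bounds are
\begin{equation}
\alpha=\frac{\nu(d_W-1)}{1+\nu d_W},\qquad q=\zeta+d-1,\qquad
\kappa=\frac{q}{q+1+1/\nu}.
\end{equation}
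Their values are $(\alpha,\kappa)=(0.518,0.531)$ in $d=2$ and $(0.567,0.605)$ in
$d=3$. Define two continuous functions of $T$ by
\begin{equation}
\begin{array}{c|ccc}
 &\quad T\le T_1\quad&\quad T_1\le T\le1/r\quad&\quad T\ge1/r\quad\\ \hline
N_+(T)&T^n&T_1^n(T/T_1)^{1+\beta}&\min(r^\alpha T,\,T^{1/2})\\
N_-(T)&T^n&T_1^n(T/T_1)^{1+\kappa\beta}&\min(r^\kappa T,\,T^{1/2})
\end{array}
\label{Npm}
\end{equation}

\begin{theorem}
Assume (H1)--(H4). For $1\le T\le r^{-A}$,
\begin{equation}
N_-(T)\preceq I+R\preceq N_+(T).
\label{main}
\end{equation}
For $T\le1/r$,
\begin{equation}
rT\,N_-(T)\preceq R\preceq rT\,N_+(T).
\label{mainR}
\end{equation}
If $rT$ is below a fixed positive power of $r$, then $R/I\to0$, so
Eq.~(\ref{main}) holds for $I$ alone.
\end{theorem}

Thus subdiffusion lasts until $T_1$ and no longer, which fixes $b$. After $T_1$ the
mean rate $I/T$ grows by a factor of at least $(T/T_1)^{\kappa\beta}$. The uptake
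reaches the Fickian value at $T_2\sim r^{-c}$ with $2\alpha\le c\le2\kappa$.

The theorem also excludes Eq.~(\ref{old}) throughout the range
$r^{-1/(1+n)}\ll T\ll1/r$. That law lies above $N_+$ in $d=2$ and below $N_-$ in
$d=3$. At the end of the range it gives $r^{-0.499}$ in $d=2$, where $N_+$ is
$r^{-0.482}$, and $r^{-0.299}$ in $d=3$, where $N_-$ is $r^{-0.395}$.

\subsection{Upper Bound}

We first show that the solute does not go beyond a depth
$\preceq Z=\max(T^{1/d_W},vT)$. The method is an energy iteration with cutoff
functions, as used for fixed fractals \cite{AB}, combined with an induction on the
exposure. Set
\begin{equation}
\rho=\big\lceil\min(T,T_1)^{1/d_W}/\Lambda\big\rceil,\qquad s=\Lambda\rho,\qquad
\tau=\rho^{d_W},\qquad\epsilon=\Lambda r\tau .
\end{equation}
Since $\ell_1^{1+\nu d_W}=r^{-\nu}$ and $d_W>1$, we have $s\le\xi(\epsilon)$. In
particular $r\tau\le1/\Lambda$. Let $H_j$ be the region $z>3js$, call
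$[i\tau,(i+1)\tau]$ window $i$, and put
\begin{equation}
Y_{i,j}=\sup_{\text{window }i}\ \sum_{x\in H_j}u_x^2
+\int_{\text{window }i}\En_{H_j}(u)\,dt,\qquad Y_{-1,j}=0 .
\end{equation}

Suppose that the exposures in $H_j$ are at most $\epsilon$ during window $i$. Cover
the middle plane of the layer $(3j+1)s<z\le(3j+2)s$ by the central halves of cubes of
side $s$ that lie in the layer and have bounded overlap. By (H2), each cube carries a
potential that equals $1$ on its central half, vanishes on its surface and outside,
and has energy $\preceq s^{-\zeta}$ in $\omega_\epsilon$. Let $\phi$ be the maximum
of these potentials on the source side of the plane, and $\phi=1$ beyond it.
Lemma~\ref{filter} and summation by parts give
\begin{equation}
\frac{d}{dt}\sum_x\phi_x^2u_x^2+2\En(\phi u)\le
2\sum_{\{x,y\}}u_xu_y(\phi_x-\phi_y)^2+4dr\sum_x\phi_x^2u_x^2 ,
\label{energy}
\end{equation}
and reactions can only lower $\sum_x\phi_x^2u_x^2$.

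In each cube, bound $u_xu_y$ by the maximum of $u^2$ and apply Eq.~(\ref{sobolev}).
The integral over the window of the first term on the right of Eq.~(\ref{energy}) is
then
\begin{equation}
\preceq s^{-\zeta}\left(\tau\rho^{-d_F}+\rho^\zeta\right)Y_{i,j}
=2\Lambda^{-\zeta}Y_{i,j}.
\end{equation}
Since $\phi=1$ on $H_{j+1}$ and $r\tau\to0$, integration of Eq.~(\ref{energy}) yields,
for small $r$,
\begin{equation}
Y_{i,j+1}\le2Y_{i-1,j}+\tfrac18Y_{i,j}.
\label{recursion}
\end{equation}

We claim that
\begin{equation}
Y_{i,j}\le L^{d+1}\,4^{2i-j}\qquad(j\ge2i).
\label{decay}
\end{equation}
Assume this for all windows $i'<i$. In window $i'$, the neighbors of the sites of
$H_{2i}$ then have $u^2\le\min(1,L^{d+1}4^{2i'-2i+1})$. Summing over the windows, the
exposures in $H_{2i}$ up to the end of window $i$ are at most
$Cr\tau\ln L<\epsilon$. Hence Eq.~(\ref{recursion}) applies for all $j\ge2i$.
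Equation~(\ref{decay}) is trivial for $j=2i$, and Eq.~(\ref{recursion}) extends it to
all larger $j$. This proves the claim.

Consequently, up to time $T$, we have $u\le L^{-3}$ at depths beyond
$Cs(T/\tau+\ln L)\le\Lambda^CZ$. The particles and reactions in that region contribute
at most $C/L$ to $N$.

At smaller depths, every occupied or dissolved site is connected to the source in
$\omega_{2drT}$, because no exposure exceeds $2drT$. For $2drT\le1$, (H1) bounds the
density of such sites at depths of order $z$ by $\preceq\min[z,\xi(rT)]^{d_F-d}$. For
longer times we bound it by $1$. Summation over dyadic ranges of $z$ gives
\begin{equation}
N\preceq
\begin{cases}
Z^{1+d_F-d}=T^n,&T\le T_1,\\
vT\min(1,rT)^\beta,&T\ge T_1 .
\end{cases}
\end{equation}
Together with Eq.~(\ref{fick}), this is $N\preceq N_+$.

\subsection{Lower Bound}

By Eq.~(\ref{budget}) and the monotonicity of $N$, the quantity
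\begin{equation}
W=\int_0^T\Big[\En(u)+\frac1T\sum_xu_x\Big]dt
\qquad\text{satisfies}\qquad\langle W\rangle\preceq L^{d-1}N(T).
\label{W}
\end{equation}
We divide the sample into columns of width $\ell$ and bound the contribution of each
column to $W$ from below.

For $T\le T_1$, take $\ell=T^{1/d_W}$. At $p_c$, a box of sides
$\ell/3,\ell,\dots,\ell$ is crossed in the short direction with probability bounded
away from zero \cite{kesten}. In that case the top cube of the column has a cluster
with $\succeq\ell^{d_F}$ sites, all at resistance $\preceq\ell^\zeta$ from the source.
At each time, either $u\ge1/2$ on this cluster or, by Eq.~(\ref{res}), the energy in
the cube is $\succeq\ell^{-\zeta}$. The column contributes $\succeq\ell^{d_F}$ to $W$,
so $N\succeq\ell^{d_F-d+1}=T^n$.

For $T\ge T_1$, put $\Theta=\min(1,rT)^\beta$. We will show that
\begin{equation}
N\succeq\min\left\{T\ell^{-q},\ \Theta\,rT\ell^{1+1/\nu},\ \Theta\,\ell^q\right\}
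\label{three}
\end{equation}
whenever $\ell\ge\max[1,(rT)^{-\nu}]$ and $\ell^q\le L^{1/2}$. The idea is that a
column either dissipates much energy, or stays saturated and dissolves at a definite
speed. Define
\begin{equation}
\epsilon_0=(\ell/\Lambda)^{-1/\nu},\qquad K=\Lambda^{2d+1},\qquad
\tau_0=2K\epsilon_0/r,\qquad\Omega_0=\Lambda K\ell^\zeta .
\end{equation}
Multiplying $\ell$ by a factor $\Lambda^C$, we may assume that $\epsilon_0\le1$ and
$T\ge8\tau_0$.

\emph{Geometry of a column.}
Let $B_1,B_2,\dots$ be cubes of side $\ell$ in the column, starting at the source and
overlapping by half their length. For $\epsilon_0\le\epsilon\le1$, let $G_k(\epsilon)$
be the giant of $\omega_\epsilon\cap B_k$. By (H4), the giants increase with $\epsilon$
and contain the giants of subcubes. We can thus choose $x_1\in G_1(\epsilon_0)$ at
depth $1$, and $x_{k+1}\in G_k(\epsilon_0)\cap G_{k+1}(\epsilon_0)$.

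Any two sites of $G_k(\epsilon)$ are joined in it by a path with at most $K$ gates. To
see this, let $x\in G_k(\epsilon)$ and
$\epsilon'=\max(\epsilon_0,\epsilon\Lambda^{-1/\nu})$. Take a cube $B'\subset B_k$ of
side $\Lambda\xi(\epsilon')$, as nearly centered on $x$ as possible. The cluster of $x$
in $\omega_\epsilon\cap B'$ has size at least half that side, so it is the giant of
$B'$. It therefore contains the giant of $\omega_{\epsilon'}\cap B'$, which lies in
$G_k(\epsilon')$. By Lemma~\ref{gates}, $x$ reaches $G_k(\epsilon')$ through
$\preceq\Lambda^{2d}$ gates. After at most $C/\delta$ such steps we arrive in
$G_k(\epsilon_0)$, where Lemma~\ref{gates} joins any two sites through
$\preceq\Lambda^d$ gates. By (H2), each initial portion of the resulting path adds a
resistance $\preceq K\ell^\zeta$ once its gates are dissolved. This is less than
$\Omega_0/4$.

\emph{Dissolution of one cube.}
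Call a P site active if its resistance to the source, within the column, is at most
$\Omega_0$. Resistances never increase, so active sites remain active. Call an instant
quiet if the energy in the column is at most $1/(4\Omega_0)$. By Eq.~(\ref{res}),
active sites have $u\ge1/2$ at quiet instants. By Eq.~(\ref{exposure}), an M site $x$
next to an active site therefore dissolves within a quiet time $2\theta_x/r$.

Suppose that $x_k$ is a P site at resistance at most $\Omega_0/2$ from the source. We
follow the paths constructed above, gate by gate, and obtain two facts.
\begin{itemize}
\item[(a)] After a further quiet time $i\tau_0$, with $i\ge1$ an integer, all of
$G_k(\min(1,i\epsilon_0))$ is porous and active.
\item[(b)] If $i\epsilon_0\ge2$, all of $B_k$ is porous by then.
\end{itemize}
For (b), note that $G_k(1)$ is complete after a quiet time $2K/r$. Up to a negligible
probability, every site of $B_k$ is within $d\Lambda$ steps of $G_k(1)$, by (H4), and
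all thresholds are below $\Lambda$. The remaining sites thus need a quiet time of at
most $2d\Lambda^2/r\le2K/r$ and an added resistance of at most
$d\Lambda\le\Omega_0/4$.

\emph{Advance along the column.}
We show by induction that, for $k\le\ell^{q-1}$, the site $x_k$ is porous and at
resistance at most $\Omega_0/2$ from the source after a total quiet time $k\tau_0$.
This holds for $x_1$, which touches the source. Assume it up to $k$, and consider the
quiet time $(k+1)\tau_0$. Facts (a) and (b) apply to each $B_j$, $j\le k$, with
$i=k+1-j$.

The cubes with $i\epsilon_0\ge2$ form a completely porous bar attached to the source.
Any site of this bar has resistance $\preceq1+k\ell^{2-d}\preceq\ell^\zeta$ to the
source. In each of the other cubes, (H2) bounds the resistance between $x_j$ and
$x_{j+1}$ by $\preceq(i\epsilon_0)^{-\nu\zeta}\le\ell^\zeta i^{-\nu\zeta}$. By the
triangle inequality, the resistance of $x_{k+1}$ to the source is
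\begin{equation}
\preceq\ell^\zeta\Big(1+\sum_{i=1}^ki^{-\nu\zeta}\Big)\preceq\ell^\zeta ,
\label{wake}
\end{equation}
because $\nu\zeta\ge1$. This is below $\Omega_0/2$, which completes the induction.

\emph{Contribution to $W$.}
If the quiet time in $[0,T]$ is less than $T/2$, the energy of the column contributes
at least $T/(8\Omega_0)$ to $W$. Otherwise let $i_*=\lfloor T/8\tau_0\rfloor$. Between
the quiet times $T/4$ and $T/2$, the giants $G_k(\min(1,i_*\epsilon_0))$ with
$k\le\min(i_*,\ell^{q-1})$ are active. By (H1), each has
$\succeq\Lambda^{-C}\Theta\ell^d$ sites, and these sites have $u\ge1/2$ at quiet
instants. The column then contributes
\begin{equation}
\succeq\Lambda^{-C}\,\Theta\,\ell^d\min\left(rT\ell^{1/\nu},\ell^{q-1}\right).
\end{equation}
Summing over the columns and using Eq.~(\ref{W}) proves Eq.~(\ref{three}).

\emph{Choice of $\ell$.}
For $T_1\le T\le1/r$, take $\ell^{q}=(r\Theta)^{-\kappa}$. This length equals $\ell_1$
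at $T_1$ and decreases more slowly than $(rT)^{-\nu}$, so it is admissible. The first
two terms in Eq.~(\ref{three}) both equal $T(r\Theta)^\kappa=N_-(T)$. The third is no
smaller, because $q\ge1+1/\nu$. For $T\ge1/r$, take $\ell^q=\max(r^{-\kappa},T^{1/2})$.
All three terms are then at least $\min(r^\kappa T,T^{1/2})$. This proves
Eq.~(\ref{main}).

\subsection{Reaction Length}

Counting the source layer, $\dot R\le r(2dI+1)$. Since $N\succeq1$, this gives
$R\preceq rTN$. The upper bound in Eq.~(\ref{mainR}) and the last statement of the
theorem follow.

For $T\le1/r$, the M sites with $\theta_x>2d$ have not dissolved, and they have a
positive density. Moving along a lateral axis from any P site, we therefore reach a P
site with $m_y\ge1$ after $\preceq1$ bonds. The squared increment of
$(u+L^{-2})^{1/2}$ along a bond is at most the corresponding term of $\Di$. Hence
$\sum_xu_x\preceq\sum_ym_yu_y+\Di(u)+L^{d-2}$, and Eq.~(\ref{budget}) gives
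$\int_0^TI\,dt\preceq R/r+N$. For $T/2\le t\le T$ we have $I(t)\ge N(T/2)-R(T)$, so
\begin{equation}
T\,N(T/2)\preceq R(T)/r+N(T).
\end{equation}
If $T\ge\Lambda$, the last term can be dropped, because $N_+(T)/N_-(T/2)\le CT^\beta$
and $\beta<1$. This leaves $R\succeq rTN_-$. If $T<\Lambda$, the reactions of the source
alone give $R\ge(1-p_c)(1-e^{-rT})$, which suffices. The proof of the theorem is
complete.

\section{Scaling Approach}
\label{scaling}

The two bounds differ after $T_1$ for an identifiable reason. The lower bound allows
all the dissipation of Eq.~(\ref{budget}) to occur at the leading edge of the
infiltration, whereas we expect most of it to occur in the filling of small clusters
far behind. We now argue that $N_+$ is the actual behavior. The argument assumes a
single front followed by a saturated wake and checks that this picture is consistent.
It is not a proof.

The medium ahead of the front is critical. In a time $T_1$ the solute penetrates it by
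$\ell_1$, and in the same time the correlation length there falls to $\ell_1$. The
newly connected layer then feeds the next one, so the front moves at the speed $v$ of
Eq.~(\ref{scales}). An advance by repeated subdiffusive steps was already proposed in
Ref.~\cite{CR}, with a different step. The present matching of scales is analogous to
the Kibble--Zurek argument \cite{zurek}. The front width
$\ell_1=(r/v)^{-\nu/(1+\nu)}$ is that of gradient percolation \cite{sapoval} with
gradient $r/v$.

A layer at depth $z$ has an exposure of order $\epsilon=r(T-z/v)$. Let $f_I(\epsilon)$
be the fraction of its sites that are connected to the source and $f_R(\epsilon)$ the
fraction that have dissolved. For $rT_1\ll\epsilon\ll1$, $f_I$ is the density of an
infinite cluster, $\xi^{d_F-d}=\epsilon^\beta$. The wall area is proportional to this
density, so $f_R'\sim f_I$ and $f_R\sim\epsilon^{1+\beta}$. For $\epsilon\gg1$,
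$f_I\to1$ and $f_R\to1-p_c$. Integration over $z$ gives the rates
\begin{equation}
\dot I\sim v\,f_I(rT),\qquad\dot R\sim v\,f_R(rT).
\label{rates}
\end{equation}

It remains to check that the wake can carry the required flux. The flux across the
layer of exposure $\epsilon$ is $v(f_I+f_R)$. Its conductivity is
$\sigma\sim\xi^{2-d-\zeta}=\epsilon^{\beta+\nu(d_W-2)}$ for $\epsilon\ll1$, and
$\sigma\sim1$ for $\epsilon\gtrsim1$. The concentration drop between the source and
that layer is thus
\begin{equation}
1-u\sim\frac{v^2}{r}\int_\epsilon^{rT}\frac{f_I+f_R}{\sigma}\,d\epsilon'
\lesssim\left(\frac{rT_1}{\epsilon}\right)^{\nu(d_W-2)-1}+v^2T .
\label{drop}
\end{equation}
Here $\nu(d_W-2)$ is $1.17$ in $d=2$ and $1.58$ in $d=3$. Both values exceed $1$, so
the first term is small everywhere behind the leading edge. The edge alone then sets
the speed, as in Case~II diffusion in glassy polymers \cite{caseII}. The second term
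becomes of order one at $T_2\sim v^{-2}$, when transport through the dissolved region
takes control. This gives $c=2\alpha$ and four regimes:
\begin{equation}
\begin{array}{c|cccc}
 &\quad T\ll T_1\quad&\quad T_1\ll T\ll1/r\quad&\quad1/r\ll T\ll T_2\quad&
\quad T\gg T_2\quad\\ \hline
I&T^n&r^{\alpha+\beta}\,T^{1+\beta}&r^\alpha T&T^{1/2}\\
R&rT^{1+n}&r^{1+\alpha+\beta}\,T^{2+\beta}&r^\alpha T&T^{1/2}
\end{array}
\label{four}
\end{equation}
The rates stop increasing at $T\sim1/r$, before the Fickian crossover.

Table~\ref{table} compares these results with the crossover exponents fitted in
Ref.~\cite{CR}. We have performed no new simulations. Each of the eight fitted values
is closer to Eq.~(\ref{new}) than to the previous prediction. The fitted values of $c$
in $d=3$ still lie below the asymptotic interval. Corrections are to be expected there,
because at the smallest simulated rate, $r=10^{-5}$, the third regime of
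Eq.~(\ref{four}) spans only a factor of about $5$ in time.

\begin{table}[ht]
\caption{Exponents of the crossover times ($b$, $c$) and of the accelerated
infiltration ($g$). The two simulation values correspond to the two definitions of each
crossover time in Ref.~\cite{CR}.}
\label{table}
\begin{ruledtabular}
\begin{tabular}{cccccc}
$d$&Exponent&Theory of Ref.~\cite{CR}&Theorem&Eq.~(\ref{new})&Simulations \cite{CR}\\
\hline
2&$b$&0.763&0.793&0.793&0.79, 0.79\\
 &$c$&1.01&1.035--1.062&1.035&1.03, 1.08\\
 &$g$&1.104&1.074--1.139&1.139&\\
3&$b$&0.880&0.769&0.769&0.77, 0.81\\
 &$c$&1.21&1.134--1.210&1.134&1.05, 1.10\\
 &$g$&1.477&1.253--1.418&1.418&
\end{tabular}
\end{ruledtabular}
\end{table}

Two numerical coincidences explain why Eq.~(\ref{old}) described the simulations
reasonably well. First, its crossover time came from the observation that $R$ is of
order one when subdiffusion ends. Equation~(\ref{mainR}) gives
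$R(T_1)\sim r^{1-b(1+n)}$, which is $r^{-0.04}$ in $d=2$ and $r^{0.125}$ in $d=3$. Over
the simulated ranges of $r$, these powers vary only by factors of about $1.4$ and $2.4$.
Second, the rate exponent $d-d_F$, which was reported to fit the data, differs from
$\beta=\nu(d-d_F)$ by only $0.035$ in $d=2$ and $0.06$ in $d=3$.

\section{Conclusion}
\label{conclusion}

We analyzed the infiltration of a solute that slowly dissolves a medium at the
percolation threshold. Conditioning on the reactions reduces the particle model to
diffusion inequalities in a medium that can be compared with static percolation. Under
the standard static scaling properties, this proves that the infiltration accelerates,
determines the exponent of its onset, and bounds the uptake and the reaction length. The
bounds exclude the previously proposed growth law in both dimensions. The acceleration
begins when the correlation length created by the reaction falls below the diffusion
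length.

We have not closed the gap between the bounds after $T_1$. The scaling approach predicts
that the upper bound is attained, with $I\sim T^{1+\beta}$, $R\sim T^{2+\beta}$, and
then a regime of constant rates. Equation~(\ref{rates}) offers a direct test: for
$T_1\ll T\ll T_2$, plots of $r^{-\alpha}\dot I$ and $r^{-\alpha}\dot R$ against $rT$
should collapse as $r$ decreases.

\end{document}
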